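\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conv}[thm]{Convention}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ec}{\epsilon_{\chi}}
\newcommand{\oc}{\overline{\chi}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

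\title[Non-vanishing with restricted root number]{Non-vanishing of Dirichlet $L$-functions with Restricted Root Number: Two Fifths in Every Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix an arc of the unit circle, and consider the primitive Dirichlet characters modulo a large prime $q$ whose root numbers lie in it. We prove that $L(1/2,\chi)\neq0$ for at least $2/5-o(1)$ of them. The previous proportion was $1/25$. The main ingredient is a bound for bilinear forms with hyper-Kloosterman sums, evaluated at products, quotients or inverse products, which improves on the large sieve for all lengths up to $q^{1-\eta}$. We deduce it from square-root cancellation in a class of degenerate exponential sums over tori.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A conjecture usually attributed to Chowla asserts that $L(1/2,\chi)\neq 0$ for every primitive Dirichlet character $\chi$. Balasubramanian--Murty \cite{BM92} proved this for a positive proportion of the characters modulo a large prime $q$. Iwaniec--Sarnak \cite{IS99} obtained the proportion $1/3$, which Michel--VanderKam \cite{MV00} recovered with a two-piece mollifier of the kind introduced by Soundararajan \cite{So95}. Bui \cite{Bu12} raised it to $0.3411$. For prime moduli, Khan--Ngo \cite{KN16} reached $3/8$ and Khan--Mili\'cevi\'c--Ngo \cite{KMN22} reached $5/13$. Durkan--Pearce-Crump \cite{DP26} recently obtained $3/8$ for general moduli, and more under arithmetic conditions on the modulus.

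\subsection{Angular restrictions}
If $\chi(-1)=(-1)^{\fa}$ with $\fa\in\{0,1\}$, the functional equation gives
\begin{align}\label{FE}
L(1/2,\chi)\ =\ \ec\,\overline{L(1/2,\chi)},\qquad \ec\ :=\ \frac{1}{i^{\fa}\sqrt q}\sum_{x\bmod q}\chi(x)e(x/q).
\end{align}
Thus the \emph{root number} $\ec$ determines a line through the origin on which the central value lies. The root numbers equidistribute on the unit circle by Deligne's bound for hyper-Kloosterman sums (see \cite{Ka88}). The problem we consider is whether the proportions above remain valid when $\ec$ is confined to an arc.

Hough \cite{Ho16} studied large central values under such a restriction, and Blomer, Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin \cite{BFK+23} studied non-vanishing for twists of a modular form. For Dirichlet $L$-functions, a positive proportion in every arc was obtained independently by Berta--zur Verth \cite{BV26}, as part of a result on toroidal families, and by Earnst \cite{Ea26}. Earnst's proportion is $1/25$ for a fixed arc.

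\subsection{Beyond the large sieve}
Detecting an arc requires moments twisted by every power of $\ec$. This leads to bilinear forms in the sums
\begin{align*}
\Kl_j(x)\ :=\ q^{-(j-1)/2}\sum_{y_1\cdots y_j\equiv x\ (q)}e\Big(\frac{y_1+\cdots+y_j}{q}\Big)
\end{align*}
for all $j\geq1$. Orthogonality of multiplicative characters gives the \emph{large sieve bound}
\begin{align}\label{LS}
\Big|\sum_{0<n,m<q}\alpha_n\beta_m\Kl_j(an^{\pm1}m^{\pm1})\Big|\ \leq\ \sqrt q\ \|\alpha\|\,\|\beta\|,
\end{align}
which just fails to be useful in this problem. Completion improves on \eqref{LS} if one length is a power of $q$ below $\sqrt q$ and the other is a power below $q$ (see \cite{FKM14}). The estimates of \cite{KMS17,FKMS25} are designed for lengths near $\sqrt q$. For $j=2$ one can also exploit the group $\mathrm{SL}_2(\F_q)$, as in \cite{Sh21,BP26}. We need a saving for every $j$, with both lengths far above $\sqrt q$.

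\subsection{Our main results}

\begin{conv}
The modulus $q$ tends to infinity through primes, and $\fa\in\{0,1\}$ is fixed. We write $\cF$ for the set of primitive $\chi\bmod q$ with $\chi(-1)=(-1)^{\fa}$, and $\E:=\frac{2}{q-1}\sum_{\chi\in\cF}$.
\end{conv}

\subsubsection{Non-vanishing}

\begin{thm}\label{main}
For every fixed arc $I$ of the unit circle of positive length,
\begin{align*}
\#\{\chi\in\cF:\ \ec\in I,\ L(1/2,\chi)\neq0\}\ \geq\ \Big(\frac25-o(1)\Big)\,\#\{\chi\in\cF:\ \ec\in I\}.
\end{align*}
\end{thm}

Since $2/5>5/13$, each of the numerical proportions quoted above holds in every arc separately.

\subsubsection{Mollified moments}
For $y=q^{\theta}$, put $L:=L(1/2,\chi)$ and
\begin{align*}
M\ =\ M(\chi)\ :=\ \sum_{m\leq y}\frac{x_m\chi(m)}{\sqrt m},\qquad x_m\ :=\ \mu(m)\,\frac{\log(y/m)}{\log y}\,\mathbf 1_{m\le y}.
\end{align*}

\begin{thm}\label{moments}
Fix $0<\theta<1/3$ and $k\in\Z$. Then
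\begin{align}
\E\,\ec^k\,LM\ &=\ \mathbf 1_{k=0}+o(1),\label{m1}\\
\E\,\ec^k\,|LM|^2\ &=\ (1+1/\theta)\,\mathbf 1_{k=0}+o(1),\label{m2}\\
\E\,\ec^k\,(LM)^2\ &=\ \mathbf 1_{k=0}+o(1).\label{m3}
\end{align}
\end{thm}

The counterparts of \eqref{m1} and \eqref{m2} in \cite{Ea26} require $\theta<1/24$.

\subsubsection{Bilinear forms}

\begin{thm}\label{bilinear}
Let $\rho,\sigma\in\{\pm1\}$, and let $\kappa\in\{0,1,2\}$ be the number of these two signs that equal $+1$. Fix an integer $j>\kappa$ and $0<\eta<1$. There is $c=c(j,\eta)>0$ such that
\begin{align*}
\sum_{1\leq n,m\leq q^{1-\eta}}\alpha_n\beta_m\Kl_j(an^{\rho}m^{\sigma})\ \ll_{j,\eta}\ \sqrt q\ e^{-c\sqrt{\log q}}\ \|\alpha\|\,\|\beta\|
\end{align*}
for all $a\in\F_q^\times$ and all complex coefficients $\alpha_n,\beta_m$.
\end{thm}

Some condition on $j$ is necessary. For the kernel $e(nm/q)$, the indicator function of $[1,\sqrt q/10]$ attains \eqref{LS} up to a constant.

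\subsection{Sketch, road map and discussion of our argument}
The moments \eqref{m2} and \eqref{m3} are sums over four variables: two smooth ones from $|L|^2$, and two from the mollifier. Poisson summation replaces a smooth variable of size $A$ by one of size $q/A$, conjugates its character, and changes the power of $\ec$ by one. When $\theta<1/3$, at most one such step lets us gather the variables into two groups, each of length at most $q^{1-\eta}$. Theorem \ref{bilinear} then applies, apart from a few small powers of $\ec$ which we treat directly.

The proof of Theorem \ref{bilinear} has three parts.
\begin{itemize}
\item \textbf{Multiplicity.} Dilating the coefficients turns one large singular value of the kernel into many. It therefore suffices to bound a Schatten norm by $O(1)$. Playing multiplicity against a trace is the strategy of Sarnak--Xue \cite{SX91} and Bourgain--Gamburd \cite{BG08}. Here dilations take the place of a finite simple group.

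\item \textbf{Reduction to distinct shifts.} We detect the two intervals by short additive shifts, so that a power of the Schatten norm is controlled by an average of complete sums. Only tuples of distinct shifts need to be estimated. The argument adapts the M\"obius inversion in Pisier's inequality for $p$-orthogonal sums \cite{Pi00}.

\item \textbf{Complete sums.} These are sums over tori which, in general, violate the non-degeneracy hypothesis of Adolphson--Sperber \cite{AS89} and Denef--Loeser \cite{DL91}. However, all the bad directions lie in one strictly convex cone. We combine the local analysis of \cite{DL91} with Artin's vanishing theorem on the affine toric variety of that cone. An affine partial compactification is used in a similar way for hyperplane arrangements in \cite{CDO03}.
\end{itemize}

\subsection{Outline}
Sections \ref{notation} and \ref{prelim} contain notation and standard facts. Theorem \ref{bilinear} is proved in Section \ref{sect:bil}. Section \ref{sect:diag} evaluates the diagonal sums, and Section \ref{sect:proof} proves Theorems \ref{main} and \ref{moments}. Section \ref{sect:end} describes the limits of the method.

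\section{Notations and conventions}\label{notation}

\subsection{The parameters}
We fix $0<\theta<1/3$ and $0<\delta\leq1/100$ with
\begin{align}\label{theta}
\theta\ \leq\ 1/3-4\delta.
\end{align}
Implied constants, and the positive constant $c$, may depend on the fixed parameters but not on $q$. We write $e(x)=e^{2\pi ix}$ and $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and $\tau$ is the divisor function.

\subsection{Dirichlet polynomials}
We say that $U\in\cD(x)$ if
\begin{align*}
U(\chi)\ =\ \sum_{n\ll q^x}\alpha_n\chi(n)\qquad\text{with}\qquad\alpha_n\ \ll\ \tau(n)^{O(1)}n^{-1/2},
\end{align*}
where $\alpha_n$ is independent of $\chi\in\cF$. In that case $\|\alpha\|\ll(\log q)^{O(1)}$. Products satisfy $\cD(x)\cD(x')\subset\cD(x+x')$. Also $M\in\cD(\theta)$ and $\overline{M(\chi)}=M(\oc)$.

\subsection{Matrices}
The symbol $\|\cdot\|$ denotes the $\ell^2$-norm of a vector or the operator norm of a matrix. The Schatten norm $\|T\|_p$ is the $\ell^p$-norm of the singular values of $T$. We use the standard inequalities
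\begin{gather*}
|\Tr(T_1\cdots T_p)|\ \leq\ \prod_{i}\|T_i\|_p,\qquad \|ATB\|_p\ \leq\ \|A\|\,\|T\|_p\,\|B\|,\\
\Big(\sum_i|T_{ii}|^p\Big)^{1/p}\ \leq\ \|T\|_p\ \leq\ (\operatorname{rank}T)^{1/p}\,\|T\|.
\end{gather*}

\section{Preliminary}\label{prelim}

\subsection{Orthogonality}
For $q\nmid x$ and $j\geq1$, we have
\begin{align}
\E\,\chi(x)\ &=\ \mathbf 1_{x\equiv1}+(-1)^{\fa}\mathbf 1_{x\equiv-1}+O(1/q),\label{orth0}\\
\E\,\ec^j\,\oc(x)\ &=\ i^{-\fa j}q^{-1/2}\big(\Kl_j(x)+(-1)^{\fa}\Kl_j(-x)\big)+O(1/q).\label{orthj}
\end{align}
The error terms account for the principal character. Negative powers of $\ec$ follow by conjugation, since $\overline{\Kl_j(x)}=\Kl_j((-1)^jx)$. Deligne's bound $|\Kl_j(x)|\leq j$ (see \cite{Ka88}) gives, for $U\in\cD(x)$ and $W\in\cD(x')$,
\begin{align}\label{triv}
\E\,\ec^j\,U(\chi^{\pm1})W(\chi^{\pm1})\ \ll\ q^{(x+x'-1)/2+o(1)}\qquad(j\neq0).
\end{align}

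\begin{lem}\label{diag}
Suppose that $b(n,m)\ll q^{o(1)}(nm)^{-1/2}$ is supported on $nm\leq Z:=q^{2-\delta}$. Then
\begin{align*}
\E\sum_{n,m}b(n,m)\chi(n)\oc(m)\ =\ \sum_nb(n,n)+o(1).
\end{align*}
\end{lem}

\begin{proof}
Apply \eqref{orth0}. If $n>m$ and $n\equiv\pm m$, then $n\geq q/2$. For a given $m$, the sum of $n^{-1/2}$ over such $n\leq Z/m$ is therefore $O((Z/m)^{1/2}/q)$. So the terms $n\neq m$ contribute at most $Z^{1/2}q^{-1+o(1)}$, as does the error term in \eqref{orth0}.
\end{proof}

\subsection{Approximate functional equations}
Let $\gamma(s):=\Gamma_\R(1/2+\fa+s)/\Gamma_\R(1/2+\fa)$ and
\begin{align*}
V_r(x)\ :=\ \int_{(1)}\gamma(s)^r\,x^{-s}\,\frac{ds}{2\pi is}\qquad(r=1,2).
\end{align*}
Then $V_r(x)=1+O(x^{1/3})$, and $V_r$ decays faster than any power at infinity. The usual contour shift \cite[Section 5.2]{IK04} yields
\begin{align}
L\ &=\ \sum_n\frac{\chi(n)}{\sqrt n}V_1\Big(\frac n{\sqrt q}\Big)+\ec\sum_n\frac{\oc(n)}{\sqrt n}V_1\Big(\frac n{\sqrt q}\Big),\label{afe1}\\
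|L|^2\ &=\ 2\sum_{n_1,n_2}\frac{\chi(n_1)\oc(n_2)}{\sqrt{n_1n_2}}V_2\Big(\frac{n_1n_2}q\Big),\label{afe2}\\
L^2\ &=\ \sum_n\frac{\tau(n)\chi(n)}{\sqrt n}V_2\Big(\frac n{q^{4/3}}\Big)+\ec^2\sum_n\frac{\tau(n)\oc(n)}{\sqrt n}V_2\Big(\frac n{q^{2/3}}\Big).\label{afe3}
\end{align}
We always discard the terms in which the argument of $V_r$ exceeds a constant multiple of $q^\delta$.

\subsection{Dissection and Poisson summation}\label{dissect}
Choose a smooth $\omega$ supported in $[1/2,2]$ with $\sum_A\omega(x/A)=1$ for $x\geq1$, where $A$ runs over $1,2,4,\dots$. For $\re s=1/\log q$, set
\begin{align*}
S_A(\chi)\ :=\ \sum_n\frac{\chi(n)}{\sqrt n}\Big(\frac nA\Big)^{-s}\omega\Big(\frac nA\Big).
\end{align*}
For $1\leq Q\leq q$ and $\chi_1,\chi_2\in\{\chi,\oc\}$, we have
\begin{align}\label{mellin}
\sum_{n_1,n_2}\frac{\chi_1(n_1)\chi_2(n_2)}{\sqrt{n_1n_2}}V_2\Big(\frac{n_1n_2}Q\Big)
=\sum_{AB\leq Qq^\delta}\int\gamma(s)^2\Big(\frac Q{AB}\Big)^sS_A(\chi_1)S_B(\chi_2)\,\frac{ds}{2\pi is}+O(q^{-10}).
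\end{align}
From now on we write $A=q^a$ and $B=q^b$ in this dissection, so that $S_A\in\cD(a)$.

\begin{lem}\label{flip}
Up to an error $O((1+|s|)^{O(1)}q^{-10})$, we have
\begin{align*}
S_A(\chi)\ =\ \ec\,S_A^*(\oc)\qquad\text{and}\qquad S_A(\oc)\ =\ \ec^{-1}S_A^*(\chi),
\end{align*}
where $(1+|s|)^{-1}S_A^*\in\cD(1+\delta-a)$.
\end{lem}

\begin{proof}
Put $\phi(x)=x^{-1/2-s}\omega(x)$. Poisson summation modulo $q$ gives
\begin{align*}
S_A(\chi)=\ec\sum_{n\geq1}\frac{\oc(n)}{\sqrt n}\,\phi^*\Big(\frac{nA}q\Big),\qquad\phi^*(x):=i^{\fa}\sqrt x\,\big(\widehat\phi(x)+(-1)^{\fa}\widehat\phi(-x)\big).
\end{align*}
Integration by parts shows that $\phi^*(x)\ll_N(1+|s|)^{N+1}(1+x)^{-N}$ for every integer $N\geq0$. Truncate at $n\leq q^{1+\delta}/A$. The second formula follows from $\epsilon_{\oc}=\ec^{-1}$.
\end{proof}

We call this step \emph{dualizing} $S_A$. Since $\gamma(s)$ decays exponentially, powers of $1+|s|$ are harmless and we suppress them. The sum and integral in \eqref{mellin} then cost a factor $O(\log^3q)$.

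\section{The bilinear form}\label{sect:bil}

\subsection{Degenerate sums over tori}
Let $\cA\subset\Z^D\setminus\{0\}$ be a finite set spanning $\R^D$. Let $f=\sum_{v\in\cA}a_vx^v$, with $a_v\in\F_q^\times$, be a Laurent polynomial on the torus $\T=\mathbb G_m^D$. For a linear form $w$ on $\R^D$, put
\begin{align*}
h(w)\ :=\ \max_{v\in\cA\cup\{0\}}w(v),\qquad f_w\ :=\ \sum_{v\in\cA:\ w(v)=h(w)}a_vx^v.
\end{align*}

\begin{defi}
The form $w$ is \emph{good} if $h(w)>0$ and $f_w$ has no critical point in $\T(\overline{\F}_q)$.
\end{defi}

\begin{lem}\label{toric}
Suppose there is $g\in\Z^D$ such that every $w$ with $h(w)+w(g)>0$ is good. Then
\begin{align*}
\sum_{x\in\T(\F_q)}e(f(x)/q)\ \ll_{\cA,g}\ q^{D/2}.
\end{align*}
\end{lem}

\begin{proof}
We may assume that $q$ is large. Work over $\overline{\F}_q$, and let $\cL=\cL(f)$ be the $\ell$-adic Artin--Schreier sheaf of $f$. The group $H^i_c(\T,\cL)$ has weights at most $i$ by \cite{De80}, and its dimension is bounded in terms of $\cA$ by \cite[Theorem 12]{Ka01}. By the trace formula, it suffices to show that it vanishes for $i>D$.

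The set
\begin{align*}
\mathcal C\ :=\ \{w:\ w(g+v)\leq0\ \text{ for all }v\in\cA\cup\{0\}\}
\end{align*}
is a rational polyhedral cone. It contains no line, because $\cA$ spans, and every $w\notin\mathcal C$ is good. Choose a smooth complete fan such that $h$ is linear on each cone and $\mathcal C$ is a union of cones. Let $X$ be its toric variety. Our sign convention is that $x^v$ has a pole of order $w(v)$ along the divisor with primitive ray generator $w$. Let $X'\subset X$ be the open set given by the cones in $\mathcal C$, and write
\begin{align*}
\T\ \xrightarrow{\ \iota\ }\ X'\ \xrightarrow{\ \lambda\ }\ X.
\end{align*}
There is a proper map from $X'$ to the affine toric variety $X_0$ of $\mathcal C$, which is an isomorphism over $\T$. The derived direct image of $\iota_!\cL$ under this map is the extension of $\cL$ by zero to $X_0$. Artin's vanishing theorem on $X_0$ gives
\begin{align}\label{artin}
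H^i(X',\iota_!\cL)\ =\ 0\qquad(i>D).
\end{align}
It remains to prove that $R\lambda_*\iota_!\cL$ has zero stalk at each $P\in X\setminus X'$. For then it equals $\lambda_!\iota_!\cL$, and the groups in \eqref{artin} are the groups $H_c^i(\T,\cL)$.

The point $P$ lies in the orbit of a cone whose relative interior misses $\mathcal C$. Let $w$ be a point of that interior, so that $w$ is good. Choose $v_0\in\cA$ such that $h$ agrees with evaluation at $v_0$ on the cone. Let $x_1\cdots x_r=0$ define the boundary near $P$. Then
\begin{align*}
f\ =\ F/(x_1^{e_1}\cdots x_r^{e_r}),
\end{align*}
where $F$ is regular and the $e_i\geq0$ are the values of $h$ at the ray generators. They are not all zero, since $h(w)>0$. In particular, $X\setminus X'$ lies in the polar divisor of $f$.

On the orbit, $F$ is a unit times $f_w/x^{v_0}$, whose zero locus is smooth because $w$ is good. Hence either $F(P)\neq0$, or $F,x_1,\dots,x_r$ form part of a coordinate system at $P$. Let $\mathbf x=(x_i)_{e_i>0}$. Since $q$ is large, in suitable \'etale coordinates we have $f=1/\mathbf x^{e}$ in the first case and $f=z/\mathbf x^e$ in the second.

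The sheaf $\cL(z/\mathbf x^e)$ is \emph{clean} along $\mathbf x^e=0$, meaning that its extension by zero equals its derived direct image. Indeed, these two extensions are the Fourier transforms in $z'$, with and without proper supports, of the constant sheaf on the closed subvariety $z'\mathbf x^e=1$. The two transforms agree by \cite{KL85}. Near $z=1$ we can absorb $z$ into a coordinate of $\mathbf x$, so $\cL(1/\mathbf x^e)$ is clean as well. Extension by zero across the divisors with $e_i=0$ only adds an external tensor factor.

By the K\"unneth formula, $\lambda_!\iota_!\cL$ is therefore, near $P$, the derived direct image of its restriction to the complement of the polar divisor. That complement lies in $X'$. Hence $R\lambda_*\iota_!\cL=\lambda_!\iota_!\cL$ near $P$, as required.
\end{proof}

\subsection{The complete sums}
Let $j,\rho,\sigma,\kappa$ be as in Theorem \ref{bilinear}, and let $a\in\F_q^\times$. Define the matrix
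\begin{align*}
K(n,m)\ :=\ q^{-1/2}\Kl_j(an^\rho m^\sigma)\qquad(n,m\in\F_q^\times).
\end{align*}
The multiplicative Fourier coefficients of $q^{-1/2}\Kl_j$ are $j$-th powers of normalized Gauss sums, so $\|K\|\leq1$. Fix $d\geq4$, and read indices modulo $d$. For $\mathbf s,\mathbf t\in\F_q^d$, put $u_i:=s_i-s_{i-1}$, $v_i:=t_i-t_{i+1}$ and
\begin{align*}
Z(\mathbf s,\mathbf t)\ :=\ \sum_{\mathbf n,\mathbf m\in(\F_q^\times)^d}\ \prod_{i=1}^dK(n_i,m_i)\,\overline{K(n_{i+1},m_i)}\ e\Big(\frac{u_in_i+v_im_i}q\Big).
\end{align*}

\begin{prop}\label{cycle}
If the $s_i$ are distinct and the $t_i$ are distinct, then $Z(\mathbf s,\mathbf t)\ll_{j,d}1$.
\end{prop}

\begin{proof}
The hypothesis says that no non-empty sum of fewer than $d$ cyclically consecutive $u_i$ vanishes, and likewise for the $v_i$. Opening the Kloosterman sums gives $Z=q^{-jd}\sum e(f/q)$, where
\begin{align*}
f\ =\ \sum_{i=1}^d\Big(u_in_i+v_im_i+\sum_{l=1}^jy_{il}-\sum_{l=1}^jz_{il}\Big)
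\end{align*}
and the variables are subject to
\begin{align}\label{relations}
\prod_ly_{il}\ =\ a\,n_i^\rho\,m_i^\sigma,\qquad\prod_lz_{il}\ =\ a\,n_{i+1}^\rho\,m_i^\sigma.
\end{align}
After eliminating $y_{ij}$ and $z_{ij}$, this is a sum over a torus of dimension $2jd$. The terms of $f$ have non-zero coefficients, and their exponent vectors are distinct, non-zero and spanning. We write $w(x)$ for the value of $w$ on the exponent vector of a monomial $x$.

Let $G_i$ be the product of those of $n_i,m_i$ that occur with exponent $-1$ in $n_i^\rho m_i^\sigma$, and let $G=\prod_iG_i$. By Lemma \ref{toric}, it is enough to show that
\begin{align}\label{goal}
h(w)+w(G)\ \leq\ 0\qquad\text{whenever $w$ is not good.}
\end{align}
This is clear if $h(w)=0$, since $n_i$ and $m_i$ are monomials of $f$. Otherwise scale $w$ so that $h(w)=1$, and take a critical point of $f_w$. For each variable $x$, let $[x]$ be its value at this point if $w(x)=1$, and let $[x]=0$ if $w(x)<1$.

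The logarithmic derivatives in $y_{il}$ and $z_{il}$ for $l<j$ show that $c_i:=[y_{il}]$ and $c_i':=[z_{il}]$ do not depend on $l\leq j$. Those in $n_i$ and $m_i$ give
\begin{align}\label{crit}
u_i[n_i]+\rho\,(c_i-c_{i-1}')\ =\ 0,\qquad v_i[m_i]+\sigma\,(c_i-c_i')\ =\ 0.
\end{align}
Consider the cycle graph with vertices $n_1,m_1,n_2,\dots,n_d,m_d$. Label the edge $n_im_i$ by $c_i$ and the edge $m_in_{i+1}$ by $c_i'$. Call an edge \emph{active} if its label is non-zero. Some edge is active, since otherwise \eqref{crit} would leave $f_w$ with no terms. By \eqref{relations}, the endpoints $n,m$ of an active edge satisfy
\begin{align}\label{edge}
\rho\,w(n)+\sigma\,w(m)\ =\ j.
\end{align}

We claim that at least $d-1$ of the edges $n_im_i$ are active. Suppose that not all edges are active, and take a maximal path of active edges. By \eqref{edge}, $w$ is constant on the $n$-vertices of the path, and also on its $m$-vertices. The two constants cannot both be $1$, because $\rho+\sigma\leq\kappa<j$. On the other hand, \eqref{crit} forces $w=1$ at both ends of the path. So the two ends are vertices of the same kind.

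Suppose they are $n$-vertices. Then each $m_i$ on the path has $[m_i]=0$, so $c_i=c_i'$, and \eqref{relations} gives $n_i=n_{i+1}$. Now sum the first equation of \eqref{crit} over the $n$-vertices of the path. The labels cancel, and we obtain $\sum u_i=0$. By hypothesis the path contains all $d$ of the $n$-vertices. If the ends are $m$-vertices, the same argument with the $v_i$ shows that it contains all the $m$-vertices. In both cases the path omits just two adjacent edges, which proves the claim.

If $n_im_i$ is active, then \eqref{edge} gives $w(G_i)\leq\kappa-j\leq-1$. In any case $w(G_i)\leq2$. Hence $w(G)\leq-(d-1)+2\leq-1$, which is \eqref{goal}.
\end{proof}

\subsection{A Schatten norm}

\begin{prop}\label{schatten}
Fix $d>4/\eta$. Let $K_0$ be the restriction of $K$ to $1\leq n,m\leq q^{1-\eta/2}$. Then $\|K_0\|_{2d}\ll_{j,d,\eta}1$, uniformly in $a$.
\end{prop}

\begin{proof}
Let $J=\lceil q^{2/d}\rceil$. Define a matrix $\cK$, indexed by $\F_q^\times\times\{1,\dots,J\}$, by
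\begin{align*}
\cK\big((n,t),(m,s)\big)\ :=\ \frac1J\ e\Big(\frac{sn+tm}q\Big)K(n,m).
\end{align*}
Pairing the indices $s$ and $t$ with the constant unit vector compresses $\cK$ to $\varphi(n)K(n,m)\varphi(m)$, where $\varphi(n)=J^{-1}\sum_{s\leq J}e(sn/q)$. For large $q$ we have $|\varphi(n)|\geq1/2$ when $n\leq q^{1-\eta/2}$. Hence $\|K_0\|_{2d}\leq4N$, where $N:=\|\cK\|_{2d}$. We may assume that $N\geq1$. Expanding the trace gives
\begin{align*}
N^{2d}\ =\ \Tr\big((\cK\cK^*)^d\big)\ =\ J^{-2d}\sum_{\mathbf s,\mathbf t\in\{1,\dots,J\}^d}Z(\mathbf s,\mathbf t).
\end{align*}

For set partitions $\pi,\pi'$ of $\{1,\dots,d\}$, let $T(\pi,\pi')$ be the part of this expression in which $\mathbf s$ is constant on the blocks of $\pi$ and $\mathbf t$ is constant on the blocks of $\pi'$. By M\"obius inversion, the part with distinct $s_i$ and distinct $t_i$ is a linear combination of the $T(\pi,\pi')$. The coefficients are $O_d(1)$, and the pair of partitions into singletons contributes exactly $N^{2d}$. Proposition \ref{cycle} therefore gives
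\begin{align}\label{mobius}
N^{2d}\ \ll\ 1+\max|T(\pi,\pi')|,
\end{align}
with the maximum over all other pairs.

Take such a pair, and let $r\geq2$ be the total number of indices lying in non-singleton blocks of $\pi$ and $\pi'$. There are at most $J^{r/2}$ choices for the corresponding $s_i$ and $t_i$. For each choice, the remaining sum is the trace of a product of $2d$ factors. Each factor is $\cK$ or $\cK^*$, with $\nu\in\{0,1,2\}$ of its two auxiliary indices fixed. Every fixed index is shared by two neighbouring factors, so the numbers $\nu$ add up to $2r$.

Each of the $J^2$ blocks of $\cK$ has norm at most $1/J$. A factor with $\nu\geq1$ therefore has norm at most $J^{-\nu/2}$ and rank at most $q$. Its Schatten $2d$-norm is at most $(q^{1/(2d)}J^{-1/2})^\nu$. At most $2d-1$ factors have $\nu=0$, so H\"older's inequality yields
\begin{align*}
|T(\pi,\pi')|\ \leq\ J^{r/2}\big(q^{1/d}J^{-1}\big)^rN^{2d-1}\ \leq\ N^{2d-1}.
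\end{align*}
Now \eqref{mobius} shows that $N\ll1$.
\end{proof}

\subsection{Proof of Theorem \ref{bilinear}}
Assume that $\|\alpha\|=\|\beta\|=1$ and that $q$ is large, and denote the bilinear form by $\mathfrak B$. Let $R=\lfloor c_1\sqrt{\log q}\rfloor$. An integer below $q$ has at most $\log_2q$ prime factors, so all but $2\cdot4^R\log_2q$ primes $p$ satisfy
\begin{align}\label{light}
\sum_{p\mid n}\big(|\alpha_n|^2+|\beta_n|^2\big)\ \leq\ 4^{-R}.
\end{align}
Let $Q$ be the product of the first $R$ such primes. Then $\log Q\ll R^2+R\log\log q$, and we choose $c_1>0$ so small that $Q\leq q^{\eta/2}$.

For $\ell\mid Q$, put $\ell'=\ell$ if $\rho=-\sigma$, and $\ell'=Q/\ell$ if $\rho=\sigma$. The quantity $\xi=\ell^\rho(\ell')^\sigma$ does not depend on $\ell$. Form $K_0$ with $a/\xi$ in place of $a$. Let $\alpha^{(\ell)}$ be the vector supported on multiples of $\ell$ with $\alpha^{(\ell)}_{\ell n}=\alpha_n$, and define $\beta^{(\ell)}$ similarly. Then
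\begin{align}\label{copies}
\sum_{n,m}\alpha^{(\ell)}_nK_0(n,m)\,\beta^{(\ell')}_m\ =\ q^{-1/2}\,\mathfrak B\qquad\text{for every }\ell\mid Q.
\end{align}

If $\ell_1\neq\ell_2$, some prime $p\mid Q$ divides exactly one of them, say $\ell_1$. Then $\ell_1n_1=\ell_2n_2$ implies $p\mid n_2$, so \eqref{light} gives $|\langle\alpha^{(\ell_1)},\alpha^{(\ell_2)}\rangle|\leq2^{-R}$. The Gram matrix of the $2^R$ vectors $\alpha^{(\ell)}$ thus has norm at most $2$. The same holds for $\beta$.

Let $\mathbf A$ and $\mathbf B$ be the matrices whose $\ell$-th columns are $\alpha^{(\ell)}$ and $\beta^{(\ell')}$. Both have norm at most $\sqrt2$, and \eqref{copies} gives the diagonal of $\mathbf A^{\mathsf T}K_0\mathbf B$. By Proposition \ref{schatten},
\begin{align*}
2^{R/(2d)}\,q^{-1/2}\,|\mathfrak B|\ \leq\ \|\mathbf A^{\mathsf T}K_0\mathbf B\|_{2d}\ \leq\ 2\|K_0\|_{2d}\ \ll\ 1.
\end{align*}
This proves the theorem. \qed

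\subsection{Averages over characters}
Theorem \ref{bilinear} excludes the kernel $e(n\overline m/q)$. For the coefficients that concern us, a counting argument is enough.

\begin{lem}\label{fraction}
If $\alpha_n,\beta_n\ll q^{o(1)}n^{-1/2}$, then
\begin{align*}
\sum_{n,m\leq q^{1-\delta}}\alpha_n\beta_m\,e(\pm n\overline m/q)\ \ll\ q^{1/2-\delta/4+o(1)}.
\end{align*}
\end{lem}

\begin{proof}
Restrict to $Y\leq m<2Y$ and put $H=\lfloor q^{\delta/2}\rfloor$. If $Y\leq H$, the trivial bound suffices. Otherwise apply Cauchy--Schwarz in $n$, insert the weight $|H^{-1}\sum_{s\leq H}e(sn/q)|^2$, which is $\gg1$ on the range of $n$, and extend the sum to all $n\bmod q$. The square of our sum is then at most
\begin{align*}
\frac{q^{1+o(1)}}{HY}\ \#\big\{Y\leq m,m'<2Y,\ |h|<H:\ \overline m-\overline{m'}\equiv h\bmod q\big\}.
\end{align*}
There are $O(Y)$ solutions with $h=0$. For $h\neq0$ we have $(1-hm)(1+hm')\equiv1\bmod{|h|q}$. This product is non-zero and takes $O(1+HY^2/q)$ values, each with $q^{o(1)}$ factorizations. The display is therefore at most $q^{1+o(1)}(1/H+1/Y+HY/q)\leq q^{1-\delta/2+o(1)}$.
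\end{proof}

\begin{cor}\label{char}
Let $U,W\in\cD(1-2\delta)$ and fix $j\in\Z$. Then
\begin{align}
\E\,\ec^j\,U(\chi)W(\oc)\ &\ll\ e^{-c\sqrt{\log q}}\qquad\text{if }j\neq0,\label{ratio}\\
\E\,\ec^j\,U(\chi)W(\chi)\ &\ll\ e^{-c\sqrt{\log q}}\qquad\text{if }j\notin\{0,-1,-2\}.\label{product}
\end{align}
\end{cor}

\begin{proof}
Apply \eqref{orthj}, whose error term contributes $O(q^{-\delta})$. In \eqref{ratio} the kernel has $\kappa=1$. We use Theorem \ref{bilinear} if $|j|\geq2$ and Lemma \ref{fraction} if $|j|=1$. In \eqref{product} the kernel is $\Kl_j(\pm\overline{nm})$ for $j\geq1$, so that $\kappa=0$. It is $\Kl_{|j|}(\pm nm)$ for $j\leq-3$, so that $\kappa=2$. Theorem \ref{bilinear} covers both cases.
\end{proof}

\section{Structures of the main terms}\label{sect:diag}

Diagonal terms arise whenever the powers of $\ec$ cancel, and this also happens for some $k\neq0$. The mollifier makes these extra terms small. Put $\Delta(z):=\sum_mx_mm^{-1-z}$.

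\begin{lem}\label{small}
We have $\Delta(0)\ll\log\log y/\log y$ and $\Delta'(0)\ll\log\log y$. Moreover,
\begin{align}\label{twosums}
\sum_{n,m}\frac{\tau(n)\,x_m\,x_{nm}}{nm}\ =\ o(1),\qquad\sum_{m,m'}\frac{\tau(mm')\,x_m\,x_{m'}}{mm'}\ =\ o(1).
\end{align}
\end{lem}

\begin{proof}
We use
\begin{align*}
x_m\ =\ \frac{\mu(m)}{\log y}\int_{(1/\log y)}\Big(\frac ym\Big)^u\frac{du}{2\pi i\,u^2}
\end{align*}
and the classical bounds, valid for $\re s>0$,
\begin{align*}
\zeta(1+s)^{-1}\ \ll\ \min\big(|s|,\log(2+|s|)\big),\qquad\zeta(1+s)\ \ll\ |s|^{-1}+\log(2+|s|).
\end{align*}
Estimating the integral absolutely gives $\Delta(z)\ll\log\log y/\log y$ for $|z|\leq1/(2\log y)$. Cauchy's inequality then bounds $\Delta'(0)$.

Each sum in \eqref{twosums} equals
\begin{align*}
\frac1{(2\pi i\log y)^2}\iint y^{u+v}P(u,v)\,\frac{du\,dv}{u^2v^2},
\end{align*}
where $P(u,v)$ is, respectively,
\begin{align*}
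\prod_p\big(1+p^{-1-u-v}-2p^{-1-v}\big)\ &\ll\ \frac{|\zeta(1+u+v)|}{|\zeta(1+v)|^2},\\
\prod_p\big(1-2p^{-1-u}-2p^{-1-v}+3p^{-2-u-v}\big)\ &\ll\ \frac1{|\zeta(1+u)\zeta(1+v)|^2}.
\end{align*}
Note that $|v\zeta(1+v)|^{-2}\ll(1+|v|)^{-3/2}$. In the first case the $v$-integral is $O(\log\log y+\log(2+|u|))$, so the sum is $O(\log\log y/\log y)$. The second sum is $O(\log^{-2}y)$.
\end{proof}

\begin{lem}\label{untwisted}
We have $\E\,|LM|^2=1+1/\theta+o(1)$ and $\E\,|L|^2M^2=o(1)$.
\end{lem}

\begin{proof}
A contour shift gives $2\sum_nn^{-1}V_2(n^2x)=\log(1/x)+c_{\fa}+O(x^{1/3})$, with a constant $c_{\fa}$. By \eqref{afe2} and Lemma \ref{diag},
\begin{align*}
\E\,|LM|^2\ &=\ \sum_{m,m'}\frac{x_mx_{m'}}{[m,m']}\Big(\log\frac{q\,(m,m')^2}{mm'}+c_{\fa}\Big)+o(1),\\
\E\,|L|^2M^2\ &=\ (\log q+c_{\fa})\,\Delta(0)^2+2\Delta(0)\Delta'(0)+o(1).
\end{align*}
The second expression is $o(1)$ by Lemma \ref{small}. The first is the classical mollified second moment, which equals $1+1/\theta+o(1)$ for $\theta<1/2$; see \cite{IS99} and \cite{MV00}, with the linear polynomial in the mollifier. The parity enters only through $c_{\fa}$, whose coefficient is the Selberg sieve sum $\sum x_mx_{m'}/[m,m']\ll1/\log y$.
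\end{proof}

\section{Proof of Theorems \ref{main} and \ref{moments}}\label{sect:proof}

\subsection{The first moment}
Insert \eqref{afe1} into $\E\,\ec^kLM$. Since $1/2+\delta+\theta<1$, a term with a non-zero power of $\ec$ is $o(1)$ by \eqref{triv}. The power is zero in two cases, to which Lemma \ref{diag} applies. For $k=0$ the first sum contributes $1+o(1)$. For $k=-1$ the second sum contributes $\Delta(0)+o(1)=o(1)$. This proves \eqref{m1}.

For the second moments, define
\begin{align*}
\mathcal M_k\ :=\ \E\,\ec^k\,|L|^2\,M(\chi)M(\oc),\qquad\mathcal N_k\ :=\ \E\,\ec^k\,|L|^2\,M(\chi)^2.
\end{align*}
By \eqref{FE} we have $L^2=\ec|L|^2$, so the left sides of \eqref{m2} and \eqref{m3} are $\mathcal M_k$ and $\mathcal N_{k+1}$. Lemma \ref{untwisted} evaluates $\mathcal M_0$ and $\mathcal N_0$. We must show that $\mathcal N_1=1+o(1)$ and that all the others are $o(1)$. The lengths below are computed from \eqref{theta}.

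\subsection{The moments $\mathcal M_k$ for $|k|\geq2$}\label{Mk}
By \eqref{afe2} and \eqref{mellin}, it suffices to bound
\begin{align*}
\E\,\ec^k\,S_A(\chi)S_B(\oc)M(\chi)M(\oc),\qquad a+b\leq1+\delta,
\end{align*}
by $O(e^{-c\sqrt{\log q}})$.
\begin{enumerate}
\item If $a,b\leq2/3$, apply \eqref{ratio} with $j=k$, $U=S_AM$ and $W=S_BM$.

\item If $a>2/3$, dualize $S_A$. Apply \eqref{ratio} with $j=k+1$, $U=M$ and $W=S_A^*S_BM$. This is allowed because
\begin{align*}
(1+\delta-a)+b+\theta\ \leq\ 2(1/3+\delta)+\theta\ \leq\ 1-2\delta.
\end{align*}

\item If $b>2/3$, dualize $S_B$ and argue in the same way, with $j=k-1$.
\end{enumerate}

\subsection{The moments $\mathcal N_k$ for $|k|\geq2$}
Now the average to be bounded is $\E\,\ec^k\,S_A(\chi)S_B(\oc)M(\chi)^2$, again with $a+b\leq1+\delta$. Note that $k+1\neq0$ and $k-1\notin\{0,-1,-2\}$.
\begin{enumerate}
\item If $a\geq b+3\delta$, dualize $S_A$. Apply \eqref{ratio} with $j=k+1$, $U=M^2$ and $W=S_A^*S_B$.

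\item If $b\geq a+3\delta$, dualize $S_B$. Apply \eqref{product} with $j=k-1$, $U=M^2$ and $W=S_AS_B^*$.

\item If $|a-b|<3\delta$ and $a\leq1/3+6\delta$, then $a+2\theta\leq1-2\delta$. Apply \eqref{ratio} with $j=k$, $U=S_AM^2$ and $W=S_B$.

\item If $|a-b|<3\delta$ and $a>1/3+6\delta$, then $a\leq1/2+2\delta$ and $(1+\delta-b)+\theta\leq1-6\delta$. Dualize $S_B$, and apply \eqref{product} with $j=k-1$, $U=S_AM$ and $W=S_B^*M$.
\end{enumerate}

\subsection{The case $|k|=1$}
We have $\mathcal M_{-1}=\overline{\mathcal M_1}$ and
\begin{align*}
\mathcal M_1=\E\,L^2M(\chi)M(\oc),\qquad\mathcal N_1=\E\,L^2M(\chi)^2,\qquad\overline{\mathcal N_{-1}}=\E\,L^2M(\oc)^2.
\end{align*}
Insert \eqref{afe3}. Lemma \ref{diag} applies to its first sum, because $4/3+\delta+2\theta\leq2-7\delta$. On the diagonal $n\leq y^2$, so the weight $V_2$ is $1+O(q^{-1/5})$. The diagonal of $\mathcal N_1$ is therefore $1+o(1)$. Up to $o(1)$, the diagonals of $\mathcal M_1$ and $\overline{\mathcal N_{-1}}$ are the two sums in \eqref{twosums}.

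The second term of \eqref{afe3} has the form $\ec^2D(\oc)$ with $D\in\cD(2/3+\delta)$. Its contributions to $\mathcal M_1$ and $\mathcal N_1$ are $o(1)$ by \eqref{ratio}, with $(U,W)=(M,DM)$ and $(M^2,D)$ respectively.

For $\overline{\mathcal N_{-1}}$ we dissect $D$ by \eqref{mellin}. By symmetry it remains to bound
\begin{align*}
\E\,\ec^2\,S_A(\oc)S_B(\oc)M(\oc)^2,\qquad a\leq b,\quad a+b\leq2/3+\delta.
\end{align*}
If $b<3\delta$, then \eqref{triv} saves a power of $q$. Otherwise dualize $S_B$, and apply \eqref{ratio} with $j=1$, $U=S_B^*$ and $W=S_AM^2$. This is allowed since $1+\delta-b\leq1-2\delta$ and $a+2\theta\leq1-7\delta$. The proof of Theorem \ref{moments} is complete. \qed

\subsection{Completion of Theorem \ref{main}}
Let $|I|$ be the length of $I$ divided by $2\pi$, and put $Y_\chi:=\re(LM)$. By \eqref{FE}, $2Y_\chi$ is the product of $L$ with the two-piece mollifier $M(\chi)+\ec^{-1}M(\oc)$ of \cite{MV00}. Theorem \ref{moments} gives, for each fixed $k$,
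\begin{align*}
\E\,\ec^k\,Y_\chi\ \longrightarrow\ \mathbf 1_{k=0},\qquad\E\,\ec^k\,Y_\chi^2\ \longrightarrow\ \Big(1+\frac1{2\theta}\Big)\mathbf 1_{k=0}.
\end{align*}
Weyl's criterion, with the non-negative weights $Y_\chi^2$, shows that
\begin{align*}
\E\,\mathbf 1_I(\ec)\,Y_\chi^2\ \longrightarrow\ \Big(1+\frac1{2\theta}\Big)|I|.
\end{align*}
For a trigonometric polynomial $P$, Cauchy--Schwarz and the equidistribution of $\ec$ give
\begin{align*}
\limsup_{q\to\infty}\big|\E\,(\mathbf 1_I-P)(\ec)\,Y_\chi\big|\ \ll\ \|\mathbf 1_I-P\|_{L^2}.
\end{align*}
Hence $\E\,\mathbf 1_I(\ec)Y_\chi\to|I|$. Since $Y_\chi=0$ whenever $L=0$, another use of Cauchy--Schwarz yields
\begin{align*}
\E\,\mathbf 1_I(\ec)\,\mathbf 1_{L\neq0}\ \geq\ \frac{\big(\E\,\mathbf 1_I(\ec)Y_\chi\big)^2}{\E\,\mathbf 1_I(\ec)Y_\chi^2}\ =\ \frac{2\theta}{1+2\theta}\,|I|+o(1).
\end{align*}
Finally $\E\,\mathbf 1_I(\ec)\to|I|$, and we let $\theta$ tend to $1/3$. \qed

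\section{Concluding remarks}\label{sect:end}

\subsection{The length of the mollifier}
The expected proportion in Theorem \ref{main} is $1$, and our argument stops at $2/5$. One obstruction appears in Section \ref{Mk} at $(a,b)=(2/3,1/3)$. With $\theta=1/3$, one of the two groups has length $q$, whether or not we dualize. Regrouping would produce coefficients supported on fractions of small height, and Proposition \ref{schatten} treats only intervals.

\subsection{Shrinking arcs}
Earnst \cite{Ea26} also obtains a smaller positive proportion in arcs of length $q^{-\eta}$ with $\eta<1/480$. Theorem \ref{main} does not cover such arcs. The saving in Theorem \ref{bilinear} is less than a power of $q$, and we have not tracked its dependence on $j$.

\end{document}
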